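\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{Quadratic variation of Banach space valued martingales:\\
a sharp type and cotype condition, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats a question going back to Meyer and M\'etivier: are the brackets
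$[\la M,x^*\ra,\la M,y^*\ra]$ of a martingale $M$ with values in a Banach space $B$
the values of one random bounded bilinear form on $B^*$? The answer is known to be
positive in UMD spaces. We show that it is negative in general, and that it is
positive in all spaces of martingale type $p$ and martingale cotype $q$ if and only if
$1/p-1/q<1/2$. In particular it is positive in every $2$-smooth space. It is negative
in every space which is not superreflexive, even for bounded continuous martingales.
In the language of Di Girolami and Russo, we construct the quadratic variation as a functional on
a subspace $\chi$ of the bounded bilinear forms on $B$, here the nuclear ones.
Some such restriction is necessary: we exhibit a bounded continuous martingale in a
$2$-smooth space which has neither a tensor nor a global quadratic variation.
\end{abstract}

\noindent[\textbf{2020 Math Subject Classification}:] 60G44, 60H05, 60B11, 46B09, 46B20.

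\section{Introduction}

Let $B$ be a real separable Banach space and $T>0$. Local martingales will be c\`adl\`ag
and will vanish at time $0$. A $B$-valued local martingale $M$ determines a family of real
covariations, indexed by pairs of linear functionals. Each of them is defined up to its own
null set, and it is not clear that they fit together into a single object.

\begin{dfn}\label{D1}
$M$ admits a \textbf{covariation form} if there is a random bounded bilinear form $V$ on
$B^*\times B^*$ such that, for all $x^*,y^*\in B^*$,
\[
V(x^*,y^*)=[\la M,x^*\ra,\la M,y^*\ra]_T\qquad\text{a.s.}
\]
\end{dfn}

In a Hilbert space such a form always exists. In a Banach space, the tensor quadratic
variation of \cite{MP,Din} provides one, under summability assumptions on the process.
Yaroslavtsev \cite{Yar} proved that every local martingale in a UMD space admits a covariation
form. He records that the problem had been open since the 1970s, and traces it to
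Meyer \cite[p.~448]{Mey} and M\'etivier \cite[p.~156]{Met}. His proof uses two-sided
Burkholder--Davis--Gundy inequalities which, as he also shows, are valid only in UMD spaces.
Outside that class, and apart from the elementary case of martingale cotype $2$, we know
of no earlier answer, positive or negative. This includes the $2$-smooth spaces, which are the
other standard setting for stochastic integration.

We state our results in the language of Di Girolami and Russo \cite{DGR}. The squared increments
of window Brownian motion are too large in the projective tensor product
$B\hat\otimes_\pi B$. These authors therefore test squared increments only against a continuously
embedded Banach subspace $\chi$ of $(B\hat\otimes_\pi B)^*$, a \emph{Chi-subspace}, and
estimate them in the weaker norm of $\chi^*$. Covariation forms can be described in similar terms.
From now on $\chi$ is the space of \emph{nuclear} forms $\sum_i x_i^*\otimes y_i^*$, with
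$\sum_i\|x_i^*\|\,\|y_i^*\|<\infty$. On $B\otimes B$ the norm of $\chi^*$ is the injective norm
\[
\|u\|_{\chi^*}=\sup_{\|x^*\|,\|y^*\|\le1}|\la x^*\otimes y^*,u\ra| ,
\]
and we denote the completion by $B\hat\otimes_\vee B$. For a partition $\Pi=(t_i)$ of $[0,T]$
and $\epsilon>0$ we set, with $M_s=0$ for $s<0$ and $x^{\otimes2}=x\otimes x$,
\[
Q^\Pi_t(M)=\sum_i(M_{t_{i+1}\wedge t}-M_{t_i\wedge t})^{\otimes2},\qquad
Q^\epsilon_t(M)=\frac1\epsilon\int_{-\epsilon}^t(M_{(s+\epsilon)\wedge t}-M_s)^{\otimes2}\,ds .
\]
For continuous $M$, the second expression differs from the regularization of \cite{RV,DGR}
by boundary terms which tend to zero uniformly in $t$.

\begin{dfn}\label{D2}
$M$ admits a \textbf{$\chi$-bracket} $\br M$ if $Q^\Pi(M)$ converges to $\br M$ in
$B\hat\otimes_\vee B$, uniformly in probability (ucp), when the mesh of $\Pi$ tends to zero.
\end{dfn}

\begin{rem}
\begin{enumerate}
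\item If $\br M$ exists, then $\br M_T$ is a covariation form.
\item Unlike \cite{DGR}, we do not ask the limit to have bounded variation in $\chi^*$.
Since $\|x\otimes x\|_{\chi^*}=\|x\|^2$, nothing is gained on a single increment.
The gain will come from taking the $\chi^*$-norm after summation.
\end{enumerate}
\end{rem}

The first theorem reduces the problem to an inequality. A \emph{finite martingale} is a
square integrable martingale $f=(f_k)_{0\le k\le n}$ with $f_0=0$. We write $d_k=f_k-f_{k-1}$.

\begin{thm}\label{T1}
The following properties of $B$ are equivalent.
\begin{description}
\item[(a)] There is $C$ such that all $B$-valued finite martingales satisfy
\begin{equation}\label{W}
\E\sup_{\|x^*\|\le1}\sum_{k=1}^n\la d_k,x^*\ra^2\le C\,\E\|f_n\|^2 .
\end{equation}
\item[(b)] Every $B$-valued local martingale admits a $\chi$-bracket.
\item[(c)] Every bounded continuous $B$-valued martingale admits a covariation form.
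\end{description}
If they hold and $M$ is locally square integrable, then also $Q^\epsilon(M)\to\br M$ ucp in
$B\hat\otimes_\vee B$. If they fail, there are a bounded continuous martingale $M$ and a
sequence $(x_i^*)$ in the unit ball of $B^*$ such that $\sup_i[\la M,x_i^*\ra]_T=\infty$ a.s.
\end{thm}

Our main result says when these properties hold.

\begin{thm}\label{T2}
Let $1<p\le2\le q<\infty$.
\begin{enumerate}
\item If $\frac1p-\frac1q<\frac12$, then (a)--(c) hold in every space of martingale type $p$
and martingale cotype $q$.
\item If $\frac1p-\frac1q\ge\frac12$, then (a)--(c) fail in some Banach lattice of martingale
type $p$ and martingale cotype $q$.
\item (a)--(c) fail in every space which is not superreflexive.
\end{enumerate}
\end{thm}

A $2$-smooth space is superreflexive and so has some finite martingale cotype. Item 1 therefore
covers all $2$-smooth spaces. Item 3 covers $c_0$, $\ell^1$, $L^1$ and $C([0,1])$.
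The last theorem shows that $\chi$ cannot be replaced by the whole of $(B\hat\otimes_\pi B)^*$.

\begin{thm}\label{T3}
For every $q>2$ there are a space $B$ of martingale type $2$ and martingale cotype $q$ and a bounded
continuous $B$-valued martingale $M$ with the following property. There is no random bounded
linear functional $V$ on $(B\hat\otimes_\pi B)^*$ such that
$\la\phi,Q^\epsilon_T(M)\ra\to V(\phi)$ in probability for every $\phi$.
Thus $M$ has a $\chi$-bracket, but it has neither a tensor nor a global quadratic variation in
the sense of \cite{DGR}. The space $B$ is not UMD.
\end{thm}

\begin{rem}
Theorem \ref{T2} is optimal among statements about martingale type and cotype. These two indices do not
decide the question for each individual space: by \cite{Yar}, (c) holds in $\ell^p\oplus\ell^q$
for all $p,q\in(1,\infty)$. For an individual space our criterion is \eqref{W}.
\end{rem}

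The difficulty in \eqref{W} is that the maximizing functional depends on the whole path.
Martingale type lets us replace it by one of a controlled number of predictable sequences of
functionals. Martingale cotype provides a clock in which $M$ is H\"older continuous. The
condition $1/p-1/q<1/2$ says that the second effect outweighs the cost of the first.

Several tools come from elsewhere. Lemma \ref{Llearn} is the mistake bound for perceptron type
algorithms \cite{GLS}, turned into a finite family of predictors as in \cite{BPS}.
Sequential symmetrization is used as in \cite{RST}, and the exponential inequality for
conditionally symmetric variables is from \cite{dlP}. For independent vectors, estimates
related to Proposition \ref{Punif} appear in \cite{GR}. The first superreflexive lattices
without the UMD property are due to Bourgain \cite{Bou}. Superreflexivity is known to follow from a
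one-sided randomized UMD inequality \cite{Gar}, which implies \eqref{W}, and from the vector
valued Stein inequality \cite{vN}.

Section \ref{S2} fixes notation and states the results we quote. Section \ref{S3} proves
Theorem \ref{T1}, and Section \ref{S4} the positive part of Theorem \ref{T2}. Section \ref{S5}
contains the counterexamples, and Section \ref{S6} an application to anticipating functionals.
Two technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}

Filtrations satisfy the usual conditions, and $p'$ is the conjugate exponent of $p$.
The space $B$ has \textbf{martingale type} $p$ if $\E\|f_n\|^p\le C\sum_k\E\|d_k\|^p$ for
all finite martingales. It has \textbf{martingale cotype} $q$ if
$\sum_k\E\|d_k\|^q\le C\,\E\|f_n\|^q$. A Banach lattice satisfies an \textbf{upper $p$-estimate} if
$\|\sum x_i\|\le C(\sum\|x_i\|^p)^{1/p}$ for disjoint $x_i$, and a \textbf{lower $q$-estimate} if
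$(\sum\|x_i\|^q)^{1/q}\le C\|\sum x_i\|$ for disjoint $x_i$. We use the following known facts.

\begin{prop}\label{Pfacts}
\begin{enumerate}
\item (Pisier \cite{Pis}.) $B$ has martingale type $p$ if and only if some equivalent norm satisfies
\begin{equation}\label{smooth}
\|x+y\|^p+\|x-y\|^p\le2\|x\|^p+K\|y\|^p .
\end{equation}
It has martingale cotype $q$ if and only if, for some equivalent norm $|\cdot|$ and some $c>0$,
\begin{equation}\label{convex}
|x+y|^q+|x-y|^q\ge2|x|^q+c|y|^q .
\end{equation}
\item (\cite[Theorems 1.f.1 and 1.f.10]{LT}, combined with \cite{Pis}.) A Banach lattice has
martingale type $p$ and martingale cotype $q$ in each of two cases: it is $p$-convex and
$q$-concave with $1<p\le2\le q<\infty$; or it satisfies an upper $p$-estimate and a lower
$q$-estimate with $1<p<2<q<\infty$.
\item (James \cite{Jam}.) If $B$ is not superreflexive, then for every $N$ there are
$x_1,\dots,x_N$ and $x_1^*,\dots,x_N^*$ in the unit balls of $B$ and $B^*$ with
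$\la x_i,x_j^*\ra=\frac12\one_{\{j\le i\}}$.
\item (Gundy's decomposition, \cite[Section 3.4]{HNVW}.) Given $\lambda>0$, an integrable
martingale $(f_k)_{k\le n}$ is a sum $g+b+h$ of three martingales such that, with an absolute constant $c$,
\[
\E\|g_n\|^2\le c\lambda\E\|f_n\|,\qquad \P(b\not\equiv0)\le\frac c\lambda\E\|f_n\|,\qquad
\sum_k\E\|h_k-h_{k-1}\|\le c\,\E\|f_n\| .
\]
\end{enumerate}
\end{prop}

A tensor is \emph{nonnegative} if it is a finite sum of squares $x\otimes x$. Let $\Phi$ be a set
of nonnegative symmetric bilinear forms on $B$ of norm at most $1$. For nonnegative $u$ we put
\[
\|u\|_\Phi=\sup_{\phi\in\Phi}\la\phi,u\ra .
\]
This quantity is increasing, subadditive and homogeneous in $u$. For
$\Phi_0=\{x^*\otimes x^*:\|x^*\|\le1\}$ it equals $\|u\|_{\chi^*}$, by the Cauchy--Schwarz
inequality. For a finite martingale we write $Q(f)=\sum_kd_k^{\otimes2}$, so that the
left-hand side of \eqref{W} is $\E\|Q(f)\|_{\chi^*}$.

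If $M=\sum_iM^ie_i$ takes values in a finite dimensional subspace, then
$\br M=\sum_{i,j}[M^i,M^j]\,e_i\otimes e_j$ exists by the real theory, and its increments are
nonnegative. We denote by $\M$ the class of continuous, $L^2$-bounded martingales indexed by
$[0,\infty)$ which start from $0$ and take values in a finite dimensional subspace of $B$. The
subspace and the filtered probability space may depend on the martingale.

\section{The Chi-bracket and the square function inequality}\label{S3}

\subsection{Reduction to bounded continuous martingales}

We consider two conditions on $\Phi$.
\begin{description}
\item[$(\mathbf W_\Phi)$] There is $C$ such that $\E\|Q(f)\|_\Phi\le C\,\E\|f_n\|^2$ for all
finite martingales.
\item[$(\mathbf T_\Phi)$] There is $L>0$ such that $\P(\|\br M_\infty\|_\Phi>L)\le\frac18$ for all
$M\in\M$ with $\sup_t\|M_t\|\le1$.
\end{description}

\begin{lem}\label{Lembed}
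Let $f$ be a finite martingale taking finitely many values. There is $M\in\M$ such that $M_\infty$
has the law of $f_n$ and $\E\|Q(f)\|_\Phi\le4\,\E\|\br M_\infty\|_\Phi$.
\end{lem}

\begin{lem}\label{Lgood}
Under $(\mathbf T_\Phi)$, every $M\in\M$ satisfies
$\E\|\br M_\infty\|_\Phi\le48L\,\E\|M_\infty\|^2$.
\end{lem}

Both lemmas are proved in Appendix \ref{App}. Finite martingales taking finitely many values are
dense in $L^2$ among finite martingales of a given length, so the lemmas give the following.

\begin{cor}\label{CTW}
$(\mathbf T_\Phi)$ implies $(\mathbf W_\Phi)$.
\end{cor}

\begin{prop}\label{Pglue}
Suppose that $(\mathbf W_\Phi)$ fails. Then there are a bounded continuous martingale $M$ on
$[0,T]$ and a countable set $\Phi'\subset\Phi$ with the following property. If
$\la\phi,Q_T^\epsilon(M)\ra\to V(\phi)$ in probability for every $\phi\in\Phi'$, then
$\sup_{\phi\in\Phi'}V(\phi)=\infty$ a.s.
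\end{prop}

\begin{proof}
By Corollary \ref{CTW}, $(\mathbf T_\Phi)$ fails. On a product space we can therefore find
independent $M^n\in\M$, $n\ge1$, bounded by $1$, with
$\P(\|\br{M^n}_\infty\|_\Phi>8^n)>1/8$. Take $t_n\uparrow T$ strictly increasing. Let
$g_n:[0,T]\to[0,\infty]$ be continuous and nondecreasing, equal to $0$ before $t_n$ and to $\infty$ after
$t_{n+1}$. Then $M_t=\sum_n2^{-n}M^n_{g_n(t)}$ is a continuous martingale bounded by $1$.

Since each $M^n$ is finite dimensional, some countable $\Phi'\subset\Phi$ satisfies
$\|\br{M^n}_\infty\|_{\Phi'}=\|\br{M^n}_\infty\|_\Phi$ for all $n$. As $\phi$ is nonnegative,
\[
\la\phi,Q^\epsilon_T(M)\ra\ge\frac1\epsilon\int_{t_n}^{t_{n+1}-\epsilon}
\la\phi,(M_{s+\epsilon}-M_s)^{\otimes2}\ra\,ds .
\]
The right-hand side tends in probability to $4^{-n}\la\phi,\br{M^n}_\infty\ra$, by the finite
dimensional theory \cite{RV}. Hence $\sup_{\Phi'}V\ge4^{-n}\|\br{M^n}_\infty\|_\Phi$ a.s. for
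every $n$. By the second Borel--Cantelli lemma, almost surely this exceeds $2^n$ for infinitely many $n$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Clearly (b) implies (c). Suppose that (a) fails, and apply Proposition \ref{Pglue} to $\Phi_0$.
For $\phi=x^*\otimes x^*$ the limit $V(\phi)$ exists and equals $[\la M,x^*\ra]_T$.
This proves the last assertion of the theorem, and shows that (c) fails.

Suppose now that (a) holds. The map $s(f)=\|Q(f)\|_{\chi^*}^{1/2}$ is subadditive, and
$s(f)\le\sum_k\|d_k\|$. Apply Gundy's decomposition, and use \eqref{W} for $g-g_0$. This gives
$\P(s(f)>\lambda)\le C\lambda^{-1}\E\|f_n\|$ for integrable martingales. For a martingale $M$ on
$[0,T]$ put $s_\Pi(M)=\sup_t\|Q^\Pi_t(M)\|_{\chi^*}^{1/2}$. At most one increment in $Q^\Pi_t$ is
incomplete, so $s_\Pi(M)\le\|Q^\Pi_T(M)\|_{\chi^*}^{1/2}+2\sup_t\|M_t\|$. With Doob's
inequalities we obtain, uniformly in $\Pi$,
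\begin{equation}\label{weak}
\P(s_\Pi(M)>\lambda)\le C\lambda^{-1}\E\|M_T\|,\qquad \E\,s_\Pi(M)^2\le C\,\E\|M_T\|^2 .
\end{equation}
The identity $a^{\otimes2}-b^{\otimes2}=(a-b)\otimes a+b\otimes(a-b)$ and the
Cauchy--Schwarz inequality give
\begin{equation}\label{diff}
\sup_t\|Q^\Pi_t(M)-Q^\Pi_t(M')\|_{\chi^*}\le s_\Pi(M-M')\,\big(s_\Pi(M)+s_\Pi(M')\big).
\end{equation}

By stopping, it suffices to prove (b) for a martingale $M$. Choose simple random variables
$\xi^n\to M_T$ in $L^1(\Omega;B)$, and let $M^n_t=\E[\xi^n|\F_t]-\E[\xi^n|\F_0]$. These
martingales are bounded and finite dimensional, so $Q^\Pi(M^n)\to\br{M^n}$ ucp as the mesh tends
to zero. By \eqref{weak} and \eqref{diff}, $Q^\Pi(M^n)\to Q^\Pi(M)$ ucp as $n\to\infty$,
uniformly in $\Pi$. Hence $Q^\Pi(M)$ is Cauchy for ucp convergence, which proves (b).

If $M$ is square integrable, choose $\xi^n\to M_T$ in $L^2$. By the real Burkholder inequality,
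$s_\Pi(M^n)^2$ is bounded in $L^2$ for each fixed $n$, hence uniformly integrable. The same argument now gives
$\E\sup_t\|Q^\Pi_t(M)-\br M_t\|_{\chi^*}\to0$. Finally $Q^\epsilon(M)$ is the average of
$Q^\Pi(M)$ over the partitions induced by the grids $u+\epsilon\mathbb Z$, $0<u<\epsilon$.
So $Q^\epsilon(M)\to\br M$ ucp, and the locally square integrable case follows by stopping.
\qed

\section{Existence under type and cotype conditions}\label{S4}

Inequality \eqref{W} is stable under equivalent renorming. In this section we may therefore
assume that the norm of $B$ satisfies \eqref{smooth}. Suprema over $x^*$ are taken over the unit
ball of $B^*$.

\subsection{Predictable approximation of a functional}

The convex function $g(x)=\|x\|^p/p$ is continuously Fr\'echet differentiable by \eqref{smooth}, and
\begin{equation}\label{taylor}
g(x+y)\le g(x)+\la y,g'(x)\ra+K\|y\|^p .
\end{equation}
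Let $z_j^i$, $1\le j\le N$, $1\le i\le4$, be vectors in the unit ball of $B$. Fix $\eta\in(0,1)$,
and define $\kappa$ by $K\kappa^{p-1}=\eta/2$. A \emph{word} is an element $w$ of
$\{0,\pm1,\pm2,\pm3,\pm4\}^N$. To a word we associate $\theta_0^w=0$ and
\[
\theta^w_j=\begin{cases}\theta^w_{j-1}&\text{if }w_j=0,\\
\theta^w_{j-1}\pm\kappa z^i_j&\text{if }w_j=\pm i,\end{cases}
\qquad\qquad y^w_j=g'(\theta^w_{j-1})\in B^* .
\]
For fixed $w$, the functional $y_j^w$ depends only on the vectors with lower index less than $j$.

\begin{lem}\label{Llearn}
There is an integer $1\le m\le C\eta^{-p'}$, with $C=C(p,K)$, such that the following holds.
For every $x^*$ with $\|x^*\|\le1$ there is a word $w$ with at most $m$ nonzero letters for which
\[
|\la z_j^i,x^*-y^w_j\ra|\le\eta\qquad\text{whenever }w_j=0,\ 1\le i\le4 .
\]
There are at most $(8N+1)^m$ words with at most $m$ nonzero letters.
\end{lem}

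\begin{proof}
We choose the letters in order. If the four inequalities hold at step $j$, put $w_j=0$.
Otherwise pick $i$ for which the inequality fails, and put $w_j=\pm i$ according to the sign of
$\la z^i_j,x^*-y^w_j\ra$. The function $D(\theta)=g(\theta)-\la\theta,x^*\ra$ vanishes at $0$
and is bounded below by $-1$. By \eqref{taylor}, each nonzero letter decreases $D(\theta^w_j)$ by at
least $\kappa\eta-K\kappa^p=\kappa\eta/2$. So the number of nonzero letters is at most
$2/(\kappa\eta)=2(2K)^{1/(p-1)}\eta^{-p'}$. The number of words is at most
$\sum_{k\le m}(8N)^k\le(8N+1)^m$.
\end{proof}

\subsection{A uniform estimate for exchangeable pairs}

Let $\varsigma$ be the swap $(v^1,v^2,v^3,v^4)\mapsto(v^3,v^4,v^1,v^2)$, acting on $\R^4$ or on $B^4$.
We write $|v|$ for the Euclidean norm on $\R^4$.

\begin{prop}\label{Punif}
Let $N\ge2$. Let $Z_j=(z^1_j,\dots,z_j^4)$, $1\le j\le N$, be adapted to a filtration $(\G_j)$,
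with $\|z_j^i\|\le1$. Suppose that the law of $Z_j$ given $\G_{j-1}$ is invariant under
$\varsigma$. Put $v_j(x^*)=(\la z_j^i,x^*\ra)_{i\le4}$. Let $H$ be a quadratic form on $\R^4$ with
$H\circ\varsigma=-H$ and $|H(v)|\le|v|^2$. Then, for all $\rho\in(0,1)$,
\[
\E\sup_{x^*}\Big(\Big|\sum_jH(v_j(x^*))\Big|-c_0\rho\sum_j|v_j(x^*)|^2\Big)
\le C\rho^{-1-p'}N^{\frac2p-1}\log^2N ,
\]
where $c_0\ge1$ is an absolute constant and $C=C(p,K)$.
\end{prop}

\begin{proof}
In this proof $c$ denotes absolute constants.

\emph{Decomposition by size.} Let $\vartheta$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and
affine in between. Put $\delta_l=2^{1-l}$, and let $\ell$ be the first index with
$\delta_\ell\le N^{-1/p'}$. Then $\delta_\ell>N^{-1/p'}/2$ and $\ell\le C\log N$. For $|v|\le2$,
\[
H(v)=H(v)\vartheta(|v|/\delta_\ell)+\sum_{l=1}^{\ell}H_l(v),\qquad
H_l(v)=H(v)\big(\vartheta(|v|/\delta_{l-1})-\vartheta(|v|/\delta_l)\big).
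\]
The first term contributes at most $4N\delta_\ell^2\le4N^{2/p-1}$ to the sum over $j$.
On $\R^4$, the function $H_l$ satisfies $H_l\circ\varsigma=-H_l$ and vanishes outside
$\{\delta_l\le|v|\le4\delta_l\}$. It is bounded by $16\delta_l^2$ and is $c\delta_l$-Lipschitz.

\emph{One level.} Fix $l$ and write $\delta=\delta_l$. Apply Lemma \ref{Llearn} with
$\eta=\rho\delta/4$, and let $\mathcal W$ be the deterministic set of words with at most $m$ nonzero
letters. For fixed $w\in\mathcal W$, the functional $y^w_j$ is $\G_{j-1}$-measurable. Hence
$\xi^w_j=H_l(v_j(y_j^w))$ is symmetric given $\G_{j-1}$. Since $\cosh t\le e^{t^2/2}$, we have
\[
\E\exp\Big(\pm\lambda\sum_j\xi^w_j-\frac{\lambda^2}2\sum_j(\xi_j^w)^2\Big)\le1 .
\]
We take $\lambda=\rho/\delta^2$ and set
$Y_l=\max_{w\in\mathcal W}\big(|\sum_j\xi_j^w|-\frac\lambda2\sum_j(\xi^w_j)^2\big)$.
Jensen's inequality gives
\begin{equation}\label{Yl}
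\E Y_l\le\lambda^{-1}\log(2\,\#\mathcal W)\le c\rho^{-1}\delta^2m\log N .
\end{equation}

Now fix $\omega$ and $x^*$, and let $w$ be the word supplied by Lemma \ref{Llearn}.
Let $n_l(x^*)$ be the number of indices $j$ with $\delta/2\le|v_j(x^*)|\le5\delta$.
If $w_j=0$, then $|v_j(x^*)-v_j(y_j^w)|\le\rho\delta/2$. In that case $H_l(v_j(x^*))$ and
$\xi^w_j$ differ by at most $c\rho\delta^2$, and both vanish unless $j$ is counted in $n_l(x^*)$.
At most $m$ indices have $w_j\ne0$. Therefore
\[
\Big|\sum_jH_l(v_j(x^*))-\sum_j\xi_j^w\Big|\le c\rho\delta^2n_l(x^*)+c\delta^2m,\qquad
\sum_j(\xi^w_j)^2\le c\delta^4\big(n_l(x^*)+m\big).
\]
It follows that, for all $x^*$ simultaneously,
\begin{equation}\label{level}
\Big|\sum_jH_l(v_j(x^*))\Big|\le Y_l+c\rho\,\delta_l^2n_l(x^*)+c\,\delta_l^2m .
\end{equation}

\emph{Summation.} An index $j$ is counted in $n_l(x^*)$ for at most four values of $l$, and for those
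values $\delta_l\le2|v_j(x^*)|$. So $\sum_l\delta_l^2n_l(x^*)\le16\sum_j|v_j(x^*)|^2$.
Since $p'\ge2$, at every level
\[
\delta_l^2m\le C\rho^{-p'}\delta_l^{2-p'}\le C\rho^{-p'}\delta_\ell^{2-p'}\le C\rho^{-p'}N^{\frac2p-1}.
\]
We conclude by summing \eqref{level} over $l\le\ell$ and using \eqref{Yl}.
\end{proof}

\subsection{H\"older continuous martingales}

\begin{prop}\label{Pholder}
Let $\gamma>\frac1p-\frac12$. Let $(M_t)_{t\le1}$ be a continuous martingale with $M_0=0$ and
values in a finite dimensional subspace of $B$. Suppose that
$(\E\|M_t-M_s\|^r)^{1/r}\le c_r|t-s|^\gamma$ for all $r\ge2$. Then
$\E\|\br M_1\|_{\chi^*}\le C$, where $C$ depends only on $p$, $K$, $\gamma$ and $(c_r)$.
\end{prop}

\begin{proof}
Let $Q_k$ be the sum of the squared increments of $M$ along the partition of mesh $2^{-k}$, and
$u_k=\E\|Q_k\|_{\chi^*}<\infty$. By Fatou's lemma it is enough to bound $(u_k)$.
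Fix $k\ge1$ and $N=2^k$. Let $a_j$ and $b_j$ be the increments of $M$ over the first and second
halves of $[(j-1)/N,j/N]$. Then
\[
Q_{k+1}=\sum_j(a_j^{\otimes2}+b_j^{\otimes2}),\qquad
Q_k-Q_{k+1}=\sum_j(a_j\otimes b_j+b_j\otimes a_j).
\]

\emph{Tangent copies.} Enlarge the space by independent uniform variables $U_1,\dots,U_N$, independent
of $\F_1$. Use $U_j$ to sample $(a_j',b_j')$ from the law of $(a_j,b_j)$ given $\F_{(j-1)/N}$, and let
$\G_j=\F_{j/N}\vee\sigma(U_1,\dots,U_j)$. Given $\G_{j-1}$, the two pairs are independent and
have the same law. Moreover
\begin{equation}\label{centred}
\E[a_j'\otimes b'_j\,|\,\F_1]=\E[a_j\otimes b_j\,|\,\F_{(j-1)/N}]=0 .
\end{equation}
Let $u'=\E\|\sum_j(a_j'^{\otimes2}+b_j'^{\otimes2})\|_{\chi^*}<\infty$, and let
$v_j(x^*)\in\R^4$ be the vector of the values of $x^*$ at $a_j,b_j,a_j',b_j'$.

\emph{Truncation.} Fix $\beta$ with $\frac1p-\frac12<\beta<\gamma$. Let $R_j$ be the largest of the
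norms of these four vectors. Proposition \ref{Punif} applies to
\[
Z_j=N^\beta(a_j,b_j,a_j',b_j')\,\one_{\{R_j\le N^{-\beta}\}} .
\]
If $r$ is large enough, depending on $\gamma-\beta$, the discarded terms contribute at most
\[
4\sum_j\E\big[R_j^2\one_{\{R_j>N^{-\beta}\}}\big]\le16c_r^r\,N^{1-2\beta-r(\gamma-\beta)}\le C/N .
\]
Put $\mu=\min(1,2\beta+1-2/p)>0$, and choose
$\rho=\rho_k=(8c_0)^{-1}N^{-\mu/(2+2p')}$. For every form $H$ as in Proposition \ref{Punif} we get
\begin{equation}\label{key}
\E\sup_{x^*}\Big|\sum_jH(v_j(x^*))\Big|\le c_0\rho_k(u_{k+1}+u')+e_k,\qquad e_k=Ck^22^{-k\mu/2}.
\end{equation}

\emph{Two choices of $H$.} First take $H(v)=(v^1)^2+(v^2)^2-(v^3)^2-(v^4)^2$. Since
$c_0\rho_k\le1/2$, \eqref{key} gives $u'\le u_{k+1}+\frac12(u_{k+1}+u')+e_k$, that is
$u'\le3u_{k+1}+2e_k$. Next take $H(v)=2(v^1v^2-v^3v^4)$. By \eqref{centred}, the conditional Jensen
inequality and \eqref{key},
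\[
\E\sup_{x^*}|\la x^*\otimes x^*,Q_k-Q_{k+1}\ra|\le c_0\rho_k(u_{k+1}+u')+e_k
\le4c_0\rho_ku_{k+1}+2e_k .
\]
Thus $u_{k+1}\le u_k+4c_0\rho_ku_{k+1}+2e_k$. As $4c_0\rho_k\le1/2$, this yields
\[
u_{k+1}\le(1+8c_0\rho_k)(u_k+2e_k).
\]
The sequences $(\rho_k)$ and $(e_k)$ are summable and $u_1\le2c_2^2$. So $(u_k)$ is bounded by a
constant of the required kind.
\end{proof}

\subsection{Proof of item 1 of Theorem \ref{T2}}

By Corollary \ref{CTW} it suffices to verify $(\mathbf T_{\Phi_0})$. Let $M\in\M$ be bounded by $1$.
All constants below depend only on $B$, $p$ and $q$.

Let $\psi=|\cdot|^q$, where $|\cdot|$ is a norm satisfying \eqref{convex}. Then $\psi(M)$ is a bounded continuous
submartingale. Its compensator $A$ is continuous, and $\E A_\infty\le C$. By \eqref{convex},
$\psi(x+y)+\psi(x)\ge2\psi(x+y/2)+c'\|y\|^q$. Take $x=M_\sigma$ and $y=M_\tau-M_\sigma$, for
stopping times $\sigma\le\tau\le\infty$. The conditional Jensen inequality gives
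$\E[\psi(x+y/2)|\F_\sigma]\ge\psi(x)$, and so
\begin{equation}\label{clock}
\E\big[\|M_\tau-M_\sigma\|^q\,\big|\,\F_\sigma\big]\le C\,\E[A_\tau-A_\sigma\,|\,\F_\sigma].
\end{equation}

Let $\tilde A_s=A_s+1-e^{-s}$, and fix $\Lambda$, independent of $M$, such that
$\P(\tilde A_\infty>\Lambda)\le1/16$. For $t\in[0,1]$ put
\[
\tau_t=\inf\{s:\tilde A_s\ge\Lambda t\}\in[0,\infty],\qquad \tilde M_t=M_{\tau_t}.
\]
Since $\tilde A$ is continuous and strictly increasing, $\tilde M$ is a continuous martingale for
$\tilde\F_t=\F_{\tau_t}$.

Fix $s<t$ and put $a=(2C\Lambda(t-s))^{1/q}$, with $C$ as in \eqref{clock}. For every $(\tilde\F_t)$-stopping time
$\sigma$ with values in $[s,t]$, \eqref{clock} and Doob's inequality give
\[
\P\Big(\sup_{\sigma\le u\le t}\|\tilde M_u-\tilde M_\sigma\|\ge a\,\Big|\,\tilde\F_\sigma\Big)\le\frac12 .
\]
We apply this at the successive times when $\tilde M$ has moved by $a$. By continuity there is no
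overshoot, so $\P(\|\tilde M_t-\tilde M_s\|>ka)\le2^{-k}$ for all integers $k\ge1$.
Hence $\tilde M$ satisfies the hypothesis of Proposition \ref{Pholder} with
$\gamma=1/q>1/p-1/2$, and $\E\|\br{\tilde M}_1\|_{\chi^*}\le C$.

On $\{\tilde A_\infty\le\Lambda\}$ we have $\tau_1=\infty$, so $\br{\tilde M}_1=\br M_\infty$ there.
Therefore $\P(\|\br M_\infty\|_{\chi^*}>L)\le1/16+C/L$, which is at most $1/8$ for $L=16C$.
\qed

\section{Calculations related to martingales on trees}\label{S5}

\subsection{Spaces which are not superreflexive}

\begin{proof}[Proof of item 3 of Theorem \ref{T2}]
Take $x_i,x_j^*$ as in Proposition \ref{Pfacts}.3, with $N=2^n$. Let $\iota$ be uniform on
$\{1,\dots,N\}$, and let $I_k$ be the dyadic block of $2^{n-k}$ indices containing $\iota$. The martingale
$f_k=\E[x_\iota|I_k]-\E x_\iota$ is bounded by $2$. If $\alpha_k$ is the proportion of indices
$i\in I_k$ with $i\ge\iota$, then $\la d_k,x_\iota^*\ra=(\alpha_k-\alpha_{k-1})/2$.
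The difference $\alpha_k-\alpha_{k-1}$ equals $(\alpha_k-1)/2$ if $I_k$ is the lower half of $I_{k-1}$,
and $\alpha_k/2$ otherwise. The two cases are equally likely and independent of $\alpha_k$. So
\[
\E(\alpha_k-\alpha_{k-1})^2=\tfrac18\E[(1-\alpha_k)^2+\alpha_k^2]\ge\tfrac1{16}.
\]
The left-hand side of \eqref{W} is thus at least $n/64$, and \eqref{W} fails.
\end{proof}

\subsection{A multiscale martingale}\label{S52}

Fix $n\ge1$. Let $\mathcal J$ be the set of dyadic subintervals of $[0,1)$ with lengths
$2^{-1},\dots,2^{-n}$, so that $\sum_{J\in\mathcal J}|J|=n$. The letter $I$ will denote an interval
of length $2^{-n}$. We take independent symmetric signs $r_I$ and $c_J$, $J\in\mathcal J$, and reveal them one
at a time in the following order. The list of $I$ is $(r_I,c_I)$. The list of a longer $J$ is the
list of its left half, then the list of its right half, then $c_J$. The full list is that of $[0,\frac12)$
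followed by that of $[\frac12,1)$.

An outcome is denoted by $\omega$, and $h_J(\omega)$ is the part of $\omega$ which precedes the
list of $J$. Let $\Gamma$ be the finite set of all triples $\gamma=(J,h_J(\omega),\pm1)$, and write
$J_\gamma$ for the first entry of $\gamma$. We define two subsets of $\Gamma$:
\[
\mathcal A(\omega)=\{(J,h_J(\omega),c_J(\omega)):J\in\mathcal J\},\qquad
\mathcal D(\omega)=\{(J,h_J(\omega),-c_J(\omega)):J\in\mathcal J\}.
\]

\begin{lem}\label{Lchain}
For all $\omega,\omega'$, the set $\mathcal A(\omega')\cap\mathcal D(\omega)$ contains at most one
point $\gamma$ for each value of $|J_\gamma|$.
\end{lem}

\begin{proof}
If a point with first entry $J$ lies in both sets, then $\omega$ and $\omega'$ agree before the list of
$J$ and differ at $c_J$. So the first place where they differ belongs to the list of $J$.
Distinct intervals of the same length have disjoint lists.
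\end{proof}

Let $e_J^\pm$ be the unit vector of $\R^\Gamma$ at $(J,h_J(\omega),\pm1)$, and put
$\beta_J=\sum_{I\subset J}(|I|/|J|)^{1/2}r_I$. We define an $\R^\Gamma$-valued finite martingale $f$ by
its increments:
\begin{align*}
&r_I\sum_{J\supset I}(|I|/|J|)^{1/2}(e_J^++e_J^-)&&\text{when $r_I$ is revealed},\\
&c_J\,\beta_J\,(e_J^+-e_J^-)&&\text{when $c_J$ is revealed}.
\end{align*}
In both cases the vector multiplying the new sign is already known. The final value is
\begin{equation}\label{final}
f_{\mathrm{end}}=\sum_J2\beta_J\,e_J^{c_J},
\end{equation}
which is supported in $\mathcal A(\omega)$. So the coordinates in $\mathcal D(\omega)$ move and then
return to zero.

\subsection{The critical line}

\begin{proof}[Proof of item 2 of Theorem \ref{T2}]
The hypothesis forces $q>2$. Martingale type $p$ implies every smaller martingale type, so we may
increase $p$ until $1/p-1/q=1/2$. Then $1<p<2<q$ and $1/p'+1/q=1/2$.

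\emph{The norm.} Call $P\subset\Gamma$ \emph{admissible} if it is contained in some
$\mathcal A(\omega)$. Singletons are admissible. For $x\in\R^\Gamma$ put
\[
[x]=\Big(\sum_\gamma|J_\gamma|\,|x_\gamma|^q\Big)^{1/q},\qquad
\nu(x)=\min\Big(\sum_i[x\one_{P_i}]^p\Big)^{1/p},
\]
where the minimum runs over the partitions $(P_i)$ of $\Gamma$ into admissible sets. Let $B_n$ be
$\R^\Gamma$ with the norm whose unit ball is the convex hull of the compact set $\{\nu\le1\}$.
Since $\nu$ is increasing in $|x|$, this is a lattice norm. Also $\|x\|\le\nu(x)$.

The space $B_n$ satisfies an upper $p$-estimate with constant $1$. Indeed, let $x_1,\dots,x_k$ be
disjoint. Each $x_i$ is a convex combination of vectors $y_i$ supported in the support of $x_i$ with
$\nu(y_i)\le\|x_i\|$. Using product weights, $\sum x_i$ is a convex combination of sums
$\sum y_i$, and $\nu(\sum y_i)^p\le\sum\nu(y_i)^p\le\sum\|x_i\|^p$.

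It also satisfies a lower $q$-estimate with constant $1$. Let $R_1,\dots,R_k$ be disjoint subsets of
$\Gamma$, and let $(P_i)$ attain $\nu(x)$. By Minkowski's inequality,
\[
\Big(\sum_l\|x\one_{R_l}\|^q\Big)^{1/q}
\le\Big(\sum_l\Big(\sum_i[x\one_{P_i\cap R_l}]^p\Big)^{q/p}\Big)^{1/q}
\le\Big(\sum_i[x\one_{P_i}]^p\Big)^{1/p}=\nu(x).
\]
The left-hand side is a seminorm in $x$, so it is bounded by $\|x\|$.

Since $p\le2\le q$, Minkowski's inequality shows that both estimates pass to the $\ell^2$-sum $B$ of the
spaces $B_n$. By Proposition \ref{Pfacts}.2, $B$ has martingale type $p$ and martingale cotype $q$.

\emph{The size of $f$.} By \eqref{final}, $\|f_{\mathrm{end}}\|\le[f_{\mathrm{end}}]$. Khintchine's
inequality gives
\begin{equation}\label{sizef}
\E\|f_{\mathrm{end}}\|^q\le2^q\sum_J|J|\,\E|\beta_J|^q\le Cn .
\end{equation}

\emph{The functional.} Put $\la x,x^*_\omega\ra=\sum_{\gamma\in\mathcal D(\omega)}|J_\gamma|^{1/2}x_\gamma$.
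Let $P$ be admissible. By Lemma \ref{Lchain}, the numbers $|J_\gamma|$,
$\gamma\in P\cap\mathcal D(\omega)$, are distinct powers of $2$. A sum of positive powers of these numbers is
therefore comparable to its largest term. As $1/2=1/q+1/p'$, H\"older's inequality gives
\[
|\la x\one_P,x_\omega^*\ra|\le[x\one_P]\Big(\sum_{\gamma\in P\cap\mathcal D(\omega)}|J_\gamma|^{q'/p'}\Big)^{1/q'}
\le C[x\one_P]\Big(\sum_{\gamma\in P\cap\mathcal D(\omega)}|J_\gamma|\Big)^{1/p'} .
\]
We sum over an optimal partition and apply H\"older's inequality again. Since
$\sum_{\gamma\in\mathcal D(\omega)}|J_\gamma|=n$, we obtain $|\la x,x^*_\omega\ra|\le Cn^{1/p'}\nu(x)$.
Hence
\begin{equation}\label{sizex}
\|x_\omega^*\|\le Cn^{1/p'} .
\end{equation}

\emph{Conclusion.} At the outcome $\omega$, the value of $x_\omega^*$ on the increment carrying $r_I$
is $r_I\,n\,|I|^{1/2}$, because each of the $n$ intervals $J\supset I$ contributes $r_I|I|^{1/2}$.
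So $\sum_k\la d_k,x^*_\omega\ra^2\ge n^2$. By \eqref{sizef} and \eqref{sizex},
\[
\frac{\E\|Q(f)\|_{\chi^*}}{\E\|f_{\mathrm{end}}\|^2}\ge c\,n^{2-2/p'-2/q}=c\,n ,
\]
with $c>0$ independent of $n$. Thus \eqref{W} fails in $B$.
\end{proof}

\subsection{Failure of the global quadratic variation}

\begin{proof}[Proof of Theorem \ref{T3}]
In the construction of Section \ref{S52} we keep only the coordinates in
$\Gamma'=\{\gamma:|J_\gamma|=2^{-n}\}$. We still write $f$, $\mathcal A(\omega)$ and
$\mathcal D(\omega)$ for the restrictions. Let $s=(q/2)'$. Let $\mathcal V$ be the set of weights
$w\ge0$ on $\Gamma'$ with $\sum_{\gamma\in\mathcal A(\omega)}w_\gamma^s\le1$ for all $\omega$.
Let $B_n'$ be $\R^{\Gamma'}$ with the norm
\[
\|x\|^2=\max_{w\in\mathcal V}\sum_\gamma w_\gamma x_\gamma^2 .
\]
This lattice is clearly $2$-convex with constant $1$. To see that it is $q$-concave with constant $1$,
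take vectors $x^i$, weights $w^i$ attaining their norms, and $\lambda_i\ge0$ with $\sum\lambda_i^s=1$.
The weight $w=(\sum_i(\lambda_iw^i)^s)^{1/s}$ belongs to $\mathcal V$. By H\"older's inequality,
\[
\sum_i\lambda_i\|x^i\|^2\le\sum_\gamma w_\gamma\Big(\sum_i|x^i_\gamma|^q\Big)^{2/q}
\le\Big\|\Big(\sum_i|x^i|^q\Big)^{1/q}\Big\|^2 ,
\]
and it remains to maximize over $(\lambda_i)$. The $\ell^2$-sum $B$ of the spaces $B'_n$ is again
$2$-convex and $q$-concave. So it has martingale type $2$ and martingale cotype $q$.

Now $f_{\mathrm{end}}$ has modulus $2$ on the $2^n$ points of $\mathcal A(\omega)$ and vanishes
elsewhere. Hence $\|f_{\mathrm{end}}\|^2\le4\cdot2^{2n/q}$. By Lemma \ref{Lchain},
$\one_{\mathcal D(\omega)}\in\mathcal V$. So
$\phi_\omega(x,y)=\sum_{\gamma\in\mathcal D(\omega)}x_\gamma y_\gamma$ is a nonnegative form of norm
at most $1$. Each increment carrying a sign $r_I$ contributes $1$ to $\la\phi_\omega,Q(f)\ra$, and
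therefore $\la\phi_\omega,Q(f)\ra\ge2^n$.

Since $q>2$, condition $(\mathbf W_\Phi)$ fails when $\Phi$ is the set of all nonnegative symmetric forms on $B$ of
norm at most $1$. Proposition \ref{Pglue} provides the martingale $M$. It has a $\chi$-bracket by item 1 of
Theorem \ref{T2}. Finally, $\|Q(f)\|_\Phi$ is at most the average of $\|\sum_k\pm d_k\|^2$ over
all choices of signs. So $(\mathbf W_\Phi)$ holds in every UMD space, and $B$ is not UMD.
\end{proof}

\section{Application to anticipating functionals}\label{S6}

Because the regularizations converge in norm, one may substitute functionals which depend on the
future of the path. No Malliavin differentiability or enlargement of the filtration is needed.

\begin{cor}
Let $B$ have martingale type $p$ and martingale cotype $q$ with $1/p-1/q<1/2$. Let $M$ be a continuous
$B$-valued local martingale, and let $\xi,\zeta$ be arbitrary strongly measurable $B^*$-valued random
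variables. Then the real processes $\la M,\xi\ra$ and $\la M,\zeta\ra$ admit a covariation in the sense of
\cite{RV}, and
\[
[\la M,\xi\ra,\la M,\zeta\ra]_t=\la\xi\otimes\zeta,\br M_t\ra,\qquad t\in[0,T].
\]
\end{cor}

\begin{proof}
Up to boundary terms which vanish uniformly, the regularized covariation is
$\la\xi\otimes\zeta,Q^\epsilon_t(M)\ra$. Its distance from the right-hand side is at most
$\|\xi\|\,\|\zeta\|\sup_t\|Q^\epsilon_t(M)-\br M_t\|_{\chi^*}$. This tends to zero in probability by
Theorems \ref{T1} and \ref{T2}.
\end{proof}

\appendix
\section{Appendix: proofs of the technical lemmas}\label{App}

\begin{proof}[Proof of Lemma \ref{Lembed}]
We build a copy of $f$ in the filtration $(\F_t)$ of a real Brownian motion. Split $[k-1,k)$ into
consecutive intervals $I_{k,1},I'_{k,1},I_{k,2},I'_{k,2},\dots$. Use the Brownian increment over
$I_{k,i}$ to produce a uniform variable $U_{k,i}$. Let $c_{k,i}$ be the sign of the increment over $I'_{k,i}$.

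Suppose that $f_0,\dots,f_{k-1}$ have been constructed. Use $U_{k,i}$ to sample $v_{k,i}$ from the law of
$d_k$ given these values. Let $i_k$ be the first $i$ with $c_{k,i}=1$, and put $f_k=f_{k-1}+v_{k,i_k}$.
The resulting sequence has the law of $f$, and we keep the same notation for it. Put $M_t=\E[f_n|\F_t]$.
This martingale is bounded and finite dimensional, and it is continuous because the filtration is
Brownian. So $M\in\M$ and $M_\infty=f_n$.

Let $t\in I'_{k,i}$. Later proposals and later increments of $f$ have conditional mean zero. Hence, on
$\{i_k\ge i\}$,
\[
M_t=f_{k-1}+v_{k,i}\,\P(c_{k,i}=1\,|\,\F_t).
\]
Let $\zeta_{k,i}$ be the quadratic variation over $I'_{k,i}$ of the real martingale
$\P(c_{k,i}=1|\F_t)$. It has mean $1/4$. Reflecting the Brownian path on $I'_{k,i}$ preserves
$\zeta_{k,i}$ and changes the sign of $c_{k,i}$. So $\zeta_{k,i}$ is independent of the $\sigma$-field $\mathcal H$
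generated by all the variables $U$ and $c$. In the order of nonnegative tensors,
\[
\br M_\infty\ge\sum_k\zeta_{k,i_k}d_k^{\otimes2},\qquad\text{hence}\qquad
\E\big[\br M_\infty\,\big|\,\mathcal H\big]\ge\tfrac14Q(f).
\]
The conditional Jensen inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lgood}]
We use the good-$\lambda$ method of \cite{Bur}. Put $R_t=\|\br M_t\|_\Phi$ and $M^*=\sup_t\|M_t\|$.
The process $R$ is continuous and increasing. Also $\E R_\infty<\infty$, because $M$ is finite
dimensional. For $\lambda>0$ let
\[
\tau=\inf\{t:R_t>\lambda\},\qquad \sigma=\inf\{t:4L\|M_t\|^2>\lambda\}.
\]
We may assume that $\P(\tau<\infty)>0$, since otherwise the inequality displayed below is trivial. Under
$\P(\cdot\,|\,\tau<\infty)$, the process
$\hat M_t=(L/\lambda)^{1/2}(M_{(\tau+t)\wedge\sigma}-M_{\tau\wedge\sigma})$ belongs to $\M$ and is bounded by $1$.
On $\{R_\infty>2\lambda,\ 4L(M^*)^2\le\lambda\}$ we have $\sigma=\infty$ and $R_\tau=\lambda$. By
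subadditivity, $\|\br{\hat M}_\infty\|_\Phi>L$ on that event. So $(\mathbf T_\Phi)$ gives
\[
\P(R_\infty>2\lambda)\le\tfrac18\P(R_\infty>\lambda)+\P(4L(M^*)^2>\lambda).
\]
Integrating in $\lambda$, we get $\frac12\E R_\infty\le\frac18\E R_\infty+4L\,\E(M^*)^2$.
The claim follows from Doob's inequality $\E(M^*)^2\le4\E\|M_\infty\|^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} S. Ben-David, D. P\'al and S. Shalev-Shwartz. Agnostic online learning.
In \emph{Proceedings of the 22nd Conference on Learning Theory}, 2009.

\bibitem{Bou} J. Bourgain. Some remarks on Banach spaces in which martingale difference sequences
are unconditional. \emph{Ark. Mat.} 21 (1983), 163--168.

\bibitem{Bur} D. L. Burkholder. Distribution function inequalities for martingales.
\emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem{dlP} V. H. de la Pe\~na. A general class of exponential inequalities for martingales and
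ratios. \emph{Ann. Probab.} 27 (1999), 537--564.

\bibitem{DGR} C. Di Girolami and F. Russo. Generalized covariation for Banach space valued processes,
It\^o formula and applications. \emph{Osaka J. Math.} 51 (2014).

\bibitem{Din} N. Dinculeanu. \emph{Vector Integration and Stochastic Integration in Banach Spaces}.
Wiley, 2000.

\bibitem{Gar} D. J. H. Garling. Random martingale transform inequalities. In \emph{Probability in
Banach Spaces 6}. Birkh\"auser, 1990.

\bibitem{GLS} A. J. Grove, N. Littlestone and D. Schuurmans. General convergence results for linear
discriminant updates. \emph{Machine Learning} 43 (2001), 173--210.

\bibitem{GR} O. Gu\'edon and M. Rudelson. $L_p$-moments of random vectors via majorizing measures.
\emph{Adv. Math.} 208 (2007), 798--823.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis. \emph{Analysis in Banach Spaces,
Volume I}. Springer, 2016.

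\bibitem{Jam} R. C. James. Some self-dual properties of normed linear spaces. In \emph{Symposium on
Infinite Dimensional Topology}, Ann. of Math. Studies 69. Princeton, 1972.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri. \emph{Classical Banach Spaces II}. Springer, 1979.

\bibitem{Met} M. M\'etivier. \emph{Semimartingales}. De Gruyter, 1982.

\bibitem{MP} M. M\'etivier and J. Pellaumail. \emph{Stochastic Integration}. Academic Press, 1980.

\bibitem{Mey} P.-A. Meyer. Notes sur les int\'egrales stochastiques. I. Int\'egrales hilbertiennes.
In \emph{S\'eminaire de Probabilit\'es XI}, Lecture Notes in Math. 581. Springer, 1977.

\bibitem{vN} J. van Neerven. Bourgain's vector-valued Stein inequality implies superreflexivity.
arXiv:2611.21025, 2026.

\bibitem{Pis} G. Pisier. Martingales with values in uniformly convex spaces.
\emph{Israel J. Math.} 20 (1975), 326--350.

\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tewari. Sequential complexities and uniform martingale
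laws of large numbers. \emph{Probab. Theory Related Fields} 161 (2015), 111--153.

\bibitem{RV} F. Russo and P. Vallois. Elements of stochastic calculus via regularization. In
\emph{S\'eminaire de Probabilit\'es XL}, Lecture Notes in Math. 1899. Springer, 2007.

\bibitem{Yar} I. Yaroslavtsev. Burkholder--Davis--Gundy inequalities in UMD Banach spaces.
\emph{Comm. Math. Phys.} 379 (2020), 417--459. arXiv:1807.05573.

\end{thebibliography}
\end{document}
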